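\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\head}[1]{\par\bigskip\textit{#1}:}
\newcommand{\stat}[1]{\par\medskip\noindent\textit{#1}:}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}
\title{Optimal Coins for the Quantum Simulation of Phylogenetic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coin dimension required to simulate phylogenetic models on $N$ characters
by decoherent quantum walks is determined. For exact simulation the worst case
is $\sqrt N+O(N^{2/5})$ among group-based models with at most $N$ characters,
and exactly $N-1$ among doubly stochastic models. The latter value disproves a
conjecture of Gutkin. For approximate simulation the dependence on $N$
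disappears: a coin of dimension $d$ reproduces every doubly stochastic model
with fidelity at least $d/(d+1)$ on every input character, and the optimal
worst-case infidelity for group-based models is $1/(4d)+O(d^{-2})$. General
Markov models, the Felsenstein model and likelihood pruning are also treated.
\end{abstract}
\maketitle

\textit{Introduction}: Quantum mechanics produces probabilities from
amplitudes, and so offers a way of generating classical stochastic processes by
unitary evolution and decoherence. Unitarity constrains the amplitudes, however,
and most processes can be generated only with the help of an auxiliary system.
Evolutionary phylogenetics is a natural setting in which to ask how large that
system must be. Its models attach a Markov matrix to each edge of a
tree~\cite{books}, and its character sets range from four nucleotides to the
$4^L$ words of length $L$.

Ellinas and Jarvis~\cite{EJ} simulated such trees by circuits in which each edge
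is a quantum walk (QW) followed by decoherence. They treated unistochastic
matrices, and the binary, Jukes-Cantor and Kimura models with a coin having one
level per group element. For the Felsenstein model they used a renormalized
post-measurement map. It is now known that a coin of dimension $N$ suffices for
every Markov matrix on $N$ characters~\cite{KCPZ,Barandes}. For doubly stochastic
matrices Gutkin~\cite{Gutkin} obtained $N$ in general, and $N-1$ when $N$ is odd
and the diagonal satisfies certain inequalities. He conjectured that three real
dimensions suffice for all large $N$. Related work concerns the stronger task of
reproducing a channel on all quantum inputs. Any channel can be approximated with
$O(N\log N)$ Kraus operators~\cite{LW}. Any unital channel can be simulated with
a $d$-dimensional ancilla, classical randomness and postselection, with success
probability of order $\min(1,d/\log N)$~\cite{KK}.

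In this work the simulation of Ref.~\onlinecite{EJ} is carried out with coins of
optimal worst-case size. There are three main results.
\begin{itemize}
\item Every doubly stochastic model is simulated exactly with coin dimension
$N-1$, and some require it. The Markov matrices requiring dimension $N$ are
characterized (Propositions D, D$'$).
\item Every group-based model is simulated exactly by a translation invariant QW
with coin dimension $(1+o(1))\sqrt N$. This halves the number of coin qubits, and
the leading constant $1$ is optimal (Propositions G, G$'$).
\item With infidelity $\varepsilon$ allowed, coin dimension
$\lceil1/\varepsilon\rceil$ suffices for all doubly stochastic models, whatever
$N$. For group-based models the optimal dimension is asymptotic to
$1/(4\varepsilon)$ (Propositions A, A$'$).
\end{itemize}

\head{Notation} The character set $\Sigma$ has $N\ge2$ elements, $H=l_2(\Sigma)$,
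$P_i=\ket i\bra i$, and $\mathcal D(\rho)=\sum_iP_i\rho P_i$ is the diagonalizing
map. A Markov matrix $M$ has nonnegative entries and unit column sums, $M_{ij}$
being the probability of the change $j\to i$. Its largest row sum is $r(M)$, so
that $r(M)=1$ for doubly stochastic $M$. We write $\|\cdot\|$ for Euclidean and
operator norms, $\|\cdot\|_\alpha$ for Schatten norms, and $\tr=N^{-1}\Tr$.

\head{Splitting, phyletic evolution and coins} A QW with coin dimension $d$ is a
unitary $V$ on $\mathbb C^d\otimes H$, applied with the coin in a fixed pure
state $\ket0$. It acts through the isometry
\begin{equation}
W\ket j=V(\ket0\otimes\ket j)=\sum_iv_{ij}\otimes\ket i,\qquad
v_{ij}\in\mathbb C^d,\qquad
\sum_i\langle v_{ij},v_{ik}\rangle=\delta_{jk},\label{iso}
\end{equation}
and every such isometry extends to a unitary. Discarding the coin and
diagonalizing gives
\[
\mathcal D(\mathrm{Tr}_c\,WP_jW^\dagger)=\sum_iM^W_{ij}P_i,\qquad
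M^W_{ij}=\|v_{ij}\|^2 .
\]
The circuit for a rooted binary tree is that of Ref.~\onlinecite{EJ}. The root is
prepared in $\rho^\pi=\sum_j\pi_jP_j$, each splitting is a control-not gate
sending $P_j\otimes P_0$ to $P_j\otimes P_j$, and each edge $e$ carries a walk
$W_e$ followed by $\mathcal D$. By induction from the root, the output is diagonal
with entries
\begin{equation}
\sum_{\text{internal characters}}\pi_{i_{\rm root}}
\prod_{e=(u\to v)}M^{W_e}_{i_vi_u},\label{tensor}
\end{equation}
which is the probability tensor of the model with edge matrices $M^{W_e}$.

Let $\kappa(M)$ be the least $d$ for which $M=M^W$ for some $W$. Equivalently,
$\kappa(M)$ is the least Kraus rank of a channel with classical action $M$. The
map $\mathcal D$ is the same for all models and is not counted. No postselection,
coin reset or further randomization is allowed within an edge. Two elementary
facts will be used. The first restates the block description of channels in
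Ref.~\onlinecite{KCPZ}.

\stat{Lemma 1} Call $(E_i)_{i\in\Sigma}$ a measurement for $M$ if $E_i\ge0$,
$\sum_iE_i=\one$ and $(E_i)_{jj}=M_{ij}$. Then $\kappa(M)$ is the minimum of
$\max_i\mathrm{rank}\,E_i$ over measurements for $M$. In particular
$r(M)\le\kappa(M)\le N$.

\stat{Proof} Positive matrices of rank at most $d$ are exactly the Gram matrices
$(E_i)_{jk}=\langle v_{ij},v_{ik}\rangle$ of vectors in $\mathbb C^d$, and
(\ref{iso}) says that they sum to $\one$. Diagonal $E_i$ give $\kappa\le N$, and
$E_i\le\one$ gives $\Tr E_i\le\mathrm{rank}\,E_i$.\eop

\stat{Lemma 2} Suppose that $n$ columns of $M$ are positive in row $i$, and that
no two of them are both positive in any other row. Then $\kappa(M)\ge n$.

\stat{Proof} For two such columns (\ref{iso}) reduces to
$\langle v_{ij},v_{ik}\rangle=0$. The coin space therefore contains $n$ nonzero
orthogonal vectors.\eop

\head{General Markov models and quantum maps} Let $a_l$ be the vector with
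components $\sqrt{M_{lj}}$, $j\in\Sigma$, and put
$Q_i=\sum_{l\ne i}a_la_l^T$.

\stat{Proposition D} $\kappa(M)=N$ if and only if $\|Q_i\|<1$ for some $i$.

\stat{Proof} Every measurement for $M$ has
$|(E_l)_{jk}|\le\sqrt{M_{lj}M_{lk}}$, whence
$\|\sum_{l\ne i}E_l\|\le\|Q_i\|$. If $\|Q_i\|<1$, then $E_i$ is invertible, and
so $\kappa(M)=N$.

Now let $\|Q_i\|\ge1$ for all $i$. Choose a measurement for $M$ with as few
invertible members as possible, and suppose that $E_i$ is invertible. For $l\ne i$
let $\mathcal K_l$ be the compact convex set of positive matrices whose diagonal
is row $l$ of $M$. Its singular members form a path-connected set. Indeed, if the
row contains a zero, all members are singular. Otherwise the singular members form
the relative boundary of $\mathcal K_l$, a topological sphere of dimension
$N(N-1)-1\ge1$.

Hence there are paths $E_l(t)$ in $\mathcal K_l$ from $E_l$ to the singular matrix
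$a_la_l^T$, $0\le t\le1$, which stay singular if they start singular. Put
$E_i(t)=\one-\sum_{l\ne i}E_l(t)$. Its diagonal is row $i$ of $M$. Its least
eigenvalue is positive at $t=0$ and equals $1-\|Q_i\|\le0$ at $t=1$. At a time
when this eigenvalue vanishes, we have a measurement for $M$ with fewer invertible
members, a contradiction. So all $E_i$ are singular.\eop

\stat{Proposition D$\,'$} For every $N\ge2$, the maximum of $\kappa(M)$ over doubly
stochastic $M$ is $N-1$. The same holds for real and for quaternionic coins.

\stat{Proof} Each $a_l$ is a unit vector, so $\|Q_i\|\ge1$ and $\kappa\le N-1$. For
$N\ge3$ the preceding proof applies to real matrices, since the sphere then has
dimension $N(N-1)/2-1\ge2$. For $N=2$ a rotation suffices. Real solutions are also
quaternionic ones.

Conversely, let $\Sigma=\{0,\dots,N-1\}$ and $0<\eta<1/N$, and put
\begin{equation}
M_{00}=1-(N-1)\eta,\qquad M_{0j}=M_{j0}=\eta,\qquad M_{jj}=1-\eta\quad(j\ge1),
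\label{star}
\end{equation}
all other entries being zero. Lemma 2, whose proof is valid for all three kinds of
scalars, applies to row $0$ and columns $1,\dots,N-1$.\eop

Thus the quantity $d_{\min}(N)$, conjectured in Ref.~\onlinecite{Gutkin} to be
eventually at most $3$, equals $N-1$. That reference also states a row
orthonormality condition, which does not follow from (\ref{iso}); see
Ref.~\onlinecite{NOS}. The matrix (\ref{star}) disproves the conjecture whether or
not this extra condition is imposed.

The Felsenstein model~\cite{F81} has $M_{ij}=a\delta_{ij}+(1-a)\pi_i$, with
$0\le a\le1$. It admits a trace preserving simulation whose coin is controlled by
the largest frequency $\pi_*=\max_i\pi_i$.

\stat{Proposition F} For the Felsenstein model,
$a+(1-a)N\pi_*\le\kappa(M)\le\lceil N\pi_*\rceil+2$.

\stat{Proof} The lower bound is $r(M)$. For the upper bound, cut $[0,N]$ into
consecutive intervals $I_i$ of lengths $N\pi_i$. With
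$\phi_0,\dots,\phi_{N-1}$ the discrete Fourier basis of $H$, put
\[
E_i=aP_i+(1-a)\sum_l\mathrm{length}(I_i\cap[l,l+1])\,\ket{\phi_l}\bra{\phi_l}.
\]
These operators sum to $\one$, and have the required diagonals because
$|\langle j|\phi_l\rangle|^2=1/N$. At most $\lceil N\pi_i\rceil+1$ of the lengths
are nonzero. Apply Lemma 1.\eop

\head{Group-based models and quantum walks} Let $\Sigma=G$ be a finite group, not
necessarily abelian, and let $S_g\ket j=\ket{gj}$. A group-based model is
$M=\sum_gp_gS_g$, with $p$ a probability distribution. A walk is called invariant
if it commutes with right translations of $G$, so that
$V=\sum_gV_g\otimes S_g$.

For unit vectors $u_g\in\mathbb C^d$, the operator
$W=\sum_g\sqrt{p_g}\,u_g\otimes S_g$ is an isometry exactly when
\begin{equation}
\sum_g\sqrt{p_gp_{gh}}\,\langle u_g,u_{gh}\rangle=0\qquad\text{for all }h\ne1,
\label{auto}
\end{equation}
and then $M^W=M$. Such a $W$ extends to an invariant unitary: its range is a copy
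of the regular representation inside $d$ copies, so the orthogonal complement is
equivalent to $d-1$ copies. The walks of Ref.~\onlinecite{EJ} for these models
correspond to orthonormal $u_g$.

\stat{Proposition G} Every group-based model is simulated exactly by an invariant
QW with $d^2\le2N-1$. For the group $\mathbb Z_2^{2L}$ of nucleotide words one can
take $d=\sqrt N$. There is an absolute constant $N_0$ such that, for every group of
order $N\ge N_0$ and every $p$, one can take
\begin{equation}
d^2\le N+5N^{9/10},\qquad\text{so that}\qquad d\le\sqrt N+\tfrac52N^{2/5}.
\label{main}
\end{equation}

The first bound follows from the rank reduction of Barvinok and Pataki~\cite{BP},
in which the $N$ normalizations $\|u_g\|=1$ cost as much as the equations
(\ref{auto}). To reach (\ref{main}), we first solve (\ref{auto}) with only $o(N)$
distinct vectors up to sign, so that almost all normalizations become redundant.

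\stat{Lemma 3} For $N\ge N_0$ and every $p$, there are a partition of $G$ into
$K\le5N^{9/10}$ cells, unit vectors $y_c$ indexed by the cells, and signs
$\sigma_g$, such that $u_g=\sigma_gy_{c(g)}$ satisfies (\ref{auto}). Here $c(g)$
is the cell containing $g$.

\stat{Proof} Throughout, $N$ is large, independently of $G$ and $p$. Give each
unordered pair $x=\{g,g'\}$ of distinct elements the weight
$w_x=\sqrt{p_gp_{g'}}$ and the type $\{g^{-1}g',g'^{-1}g\}$. There are fewer than
$N$ types. Each type has $N$ or $N/2$ pairs, and each element lies in at most two
pairs of a given type. For real vectors, (\ref{auto}) is equivalent to
\begin{equation}
\sum_{x=\{g,g'\}\text{ of type }\tau}w_x\langle u_g,u_{g'}\rangle=0
\qquad\text{for every }\tau.\label{type}
\end{equation}
In each type, call the $t=\lceil N^{4/5}\rceil$ pairs of largest weight
\emph{heavy}, breaking ties arbitrarily.

(i) \emph{A reserve set.} The heavy pairs of any one type include at least $t/3$
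disjoint pairs, by greedy selection. Put each element of $G$ into a set $R$
independently with probability $N^{-1/10}$. The number of those disjoint pairs
lying in $R$ is binomial with mean at least $N^{3/5}/3$. By the Chernoff bound it
is less than $m=N^{3/5}/6$ with probability at most $\exp(-N^{3/5}/24)$. By
Markov's inequality, $|R|\le2N^{9/10}$ with probability at least $1/2$. We can
therefore fix $R$ with $|R|\le2N^{9/10}$ which contains, for every type $\tau$, a
family $\mathcal R_\tau$ of at least $m$ disjoint heavy pairs of that type.

(ii) \emph{The cells.} The heavy pairs form a graph with at most $Nt$ edges. In a
proper colouring with the least number $\chi$ of colours, any two colour classes
are joined by an edge. Thus $\binom\chi2\le Nt$, and $\chi\le2N^{9/10}$. Remove $R$
from the colour classes and cut them into cells of size at most
$\lceil N^{1/10}\rceil$, using at most $\chi+N^{9/10}$ cells. Make each element of
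$R$ a cell of its own. Then $K\le5N^{9/10}$. Call a pair \emph{inner} if it lies
within a cell. There are at most $N^{11/10}/2$ inner pairs, and none is heavy.

(iii) \emph{Compensating an inner pair.} For an inner pair $x$ of type $\tau$,
define a real symmetric $K\times K$ matrix $B_x$ as follows. If $w_x=0$, put
$B_x=0$. Otherwise, for each $z=\{g,g'\}\in\mathcal R_\tau$ put
\[
(B_x)_{c(g)c(g')}=(B_x)_{c(g')c(g)}=\frac{w_x}{|\mathcal R_\tau|\,w_z},
\]
and let all other entries vanish. Since $z$ is heavy and $x$ is not, $w_z\ge w_x$.
The pairs $z$ are disjoint, so $\|B_x\|\le1/m$. The diagonal of $B_x$ is zero.

(iv) \emph{The signs.} Let
$C=\sum_{x=\{g,g'\}\text{ inner}}\sigma_g\sigma_{g'}B_x$, with independent uniform
signs. We use the Ball-Carlen-Lieb inequality~\cite{BCL}: for matrices $X,Z$ and
$\alpha\ge2$,
\begin{equation}
\tfrac12\left(\|X+Z\|_\alpha^2+\|X-Z\|_\alpha^2\right)
\le\|X\|_\alpha^2+(\alpha-1)\|Z\|_\alpha^2.\label{bcl}
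\end{equation}
Order $G$ and write $C=\sum_g\sigma_gZ_g$, where
$Z_g=\sum\sigma_{g'}B_{\{g,g'\}}$ is summed over the $g'<g$ in the cell of $g$.
Each $Z_g$ depends only on earlier signs. Applying (\ref{bcl}) one sign at a time,
first to $C$ and then to each $Z_g$, gives
\[
\E\|C\|_\alpha^2\le(\alpha-1)\sum_g\E\|Z_g\|_\alpha^2
\le(\alpha-1)^2\sum_{x\text{ inner}}\|B_x\|_\alpha^2 .
\]
Take $\alpha=\ln N$, so that $\|B_x\|_\alpha\le N^{1/\alpha}/m=\mathrm e/m$. Then
\[
\E\|C\|^2\le18\,\mathrm e^2(\ln N)^2N^{-1/10}<1 .
\]
Fix signs for which $\|C\|<1$.

(v) \emph{The vectors.} The matrix $\one-C$ is positive with unit diagonal, so it
is the Gram matrix of real unit vectors $y_c$. Fix a type $\tau$. Its inner pairs
contribute to (\ref{type}) the amount
\[
b_\tau=\sum_{x=\{g,g'\}\text{ inner, of type }\tau}w_x\sigma_g\sigma_{g'} .
\]
The signs on $R$ do not occur in $C$, and we set them to $+1$. Each pair in
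$\mathcal R_\tau$ then contributes $-b_\tau/|\mathcal R_\tau|$. Every other pair of
type $\tau$ has orthogonal vectors. The total is zero.\eop

\stat{Proof of Proposition G} Recall the rank reduction argument. Let $Y\ge0$ have
least rank $d$ among the positive solutions of $n$ real affine equations, and write
$Y=U^\dagger U$, where $U$ has $d$ rows. If $d^2>n$, there is a nonzero Hermitian
$Z$ such that $U^\dagger(\one+\lambda Z)U$ solves the equations for all real
$\lambda$. Choosing $\lambda$ to make $\one+\lambda Z$ positive and singular lowers
the rank. Hence $d^2\le n$. For real matrices the same argument gives
$d(d+1)/2\le n$.

The equations (\ref{auto}) for $h$ and $h^{-1}$ are complex conjugates, and the
equation is real when $h=h^{-1}$. They thus amount to $N-1$ real linear conditions
on the Gram matrix of the $u_g$. With the normalizations there are $2N-1$
conditions, and the identity matrix satisfies them. This gives $d^2\le2N-1$.

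For $G=\mathbb Z_2^{2L}$ every $h\neq1$ is an involution, so (\ref{auto}) involves
only the real parts of the inner products. The real bound gives a solution in
$\mathbb R^{2\sqrt N}$, which we identify with $\mathbb C^{\sqrt N}$.

Finally, fix the cells and signs of Lemma 3, and regard (\ref{auto}) as a condition
on the Gram matrix of the $y_c$. There are now $N-1+K$ conditions, and the lemma
supplies a positive solution. Hence $d^2\le N-1+K$, which proves
(\ref{main}).\eop

\stat{Proposition G$\,'$} For every prime power $q$ there is a model on the cyclic
group of order $N=q^2+q+1$ with $\kappa(M)\ge q+1>\sqrt N$. Consequently the maximum
of $\kappa$ over group-based models with at most $N$ characters is
$\sqrt N+O(N^{2/5})$.

\stat{Proof} By Singer's theorem~\cite{Singer} there is a set
$D\subset\mathbb Z_N$ of size $q+1$ such that every nonzero element is a difference
of two elements of $D$ in exactly one way. Let $p$ be uniform on $D$. Distinct
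columns $j,k$ are both positive in row $i$ when $i-j,\,i-k\in D$, and this
determines $i$. Lemma 2 applies to the $q+1$ columns that are positive in row $0$.

For large $x$ there is a prime in $[x-x^{0.525},x]$~\cite{BHP}. Taking
$x=\sqrt N-1$ gives the lower bound $\sqrt N-O(N^{0.2625})$ for the maximum. The
upper bound is (\ref{main}).\eop

\stat{Remark} Small groups can do better with walks that are not invariant. In terms
of Pauli matrices, $X\otimes\one$, $Z\otimes X$ and $Y\otimes X$ anticommute, so
\[
\sqrt{p_{00}}\,\one+i\left(\sqrt{p_{10}}\,X\otimes\one
+\sqrt{p_{01}}\,Z\otimes X+\sqrt{p_{11}}\,Y\otimes X\right)
\]
is unitary. This familiar quaternion construction gives $\kappa=1$ for the Kimura
and Jukes-Cantor models. Proposition G$'$ covers all walks, and so excludes such a
saving in general.

\stat{Remark} The lower bounds persist if only the leaf tensor (\ref{tensor}) has to
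be reproduced. The matrices used in Propositions D$'$ and G$'$ are invertible. Place
one of them on an edge from a non-root vertex $v$ to a leaf, and take $\pi$ positive
and all other edge matrices invertible. Consider that leaf and one leaf in each of the
other two directions from $v$. Conditioning on the character at $v$ writes their
marginal as a sum of $N$ product tensors with three invertible factor matrices. Such
a decomposition is unique up to order and scaling~\cite{Kruskal}. Any circuit of the
above form on the same tree with the same output must therefore realize the given
matrix up to a permutation of columns, which leaves $\kappa$ unchanged.

\head{Phyletic evolution with a fixed coin} When $d<\kappa(M)$, we measure the
quality of a walk by the fidelity of its output on the worst input character:
\[
\beta_j(W)=\sum_i\sqrt{M_{ij}M^W_{ij}},\qquad
\mathcal F_d(M)=\max_W\min_j\beta_j(W)^2,
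\]
where $W$ ranges over walks with coin dimension $d$. For any unit vectors
$u_{ij}\in\mathbb C^d$ put
\begin{equation}
A\ket j=\sum_i\sqrt{M_{ij}}\,u_{ij}\otimes\ket i,\qquad
\Gamma=A^\dagger A=\one+\Delta.\label{trial}
\end{equation}
The diagonal of $\Delta$ is zero. As in the pretty good measurement~\cite{HW}, take
a polar decomposition $A=W\Gamma^{1/2}$ with $W$ an isometry. The Cauchy-Schwarz
inequality in each coin space gives
\begin{equation}
\beta_j(W)\ge(W^\dagger A)_{jj}=(\Gamma^{1/2})_{jj}.\label{polar}
\end{equation}
Conversely, given any walk $W$, choose the $u_{ij}$ so that
$v_{ij}=\|v_{ij}\|u_{ij}$. For this choice,
\begin{equation}
\frac1N\sum_j\beta_j(W)=\tr W^\dagger A\le\tr\Gamma^{1/2}.\label{conv}
\end{equation}

\stat{Proposition A} For every Markov matrix and every $d\ge1$,
\[
\mathcal F_d(M)\ge\frac d{d+r(M)}.
\]
Consequently, let $\mathsf P$ be the probability tensor of a rooted binary tree with
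$s$ taxa whose edge matrices have row sums at most $r$. Coins of dimension
$\lceil(2s-2)r/\varepsilon\rceil$ suffice to produce a tensor $\mathsf P'$ with
fidelity $(\sum_x\sqrt{\mathsf P_x\mathsf P'_x})^2\ge1-\varepsilon$.

\stat{Proof} Choose the $u_{ij}$ to minimize $\Tr\Delta^2$. As in Lov\'asz's argument
for graph decompositions~\cite{Lovasz}, this global minimum controls every column
separately. Fix $j$. We have
$\Tr\Delta^2=2(\Delta^2)_{jj}+(\text{terms not involving column }j)$, so no change
of the vectors in column $j$ can decrease $(\Delta^2)_{jj}$. Replace those vectors by
independent uniform unit vectors. For $k\ne j$ the mean of $|\Delta_{jk}|^2$ is then
$d^{-1}\sum_iM_{ij}M_{ik}$. At the minimum, therefore,
\[
(\Delta^2)_{jj}\le\frac1d\sum_iM_{ij}\sum_{k\ne j}M_{ik}\le\frac{r(M)}d
\qquad\text{for every }j.
\]
H\"older's inequality for the spectral measure of $\Gamma$ in the state $\ket j$ gives
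\[
1=\Gamma_{jj}\le\big[(\Gamma^{1/2})_{jj}\big]^{2/3}\big[(\Gamma^2)_{jj}\big]^{1/3}.
\]
Since $(\Gamma^2)_{jj}\le1+r(M)/d$, the first claim follows from (\ref{polar}).

Use these walks on the $2s-2$ edges. Take the geometric mean of the true and simulated
joint distributions of all vertices, and sum it from the leaves towards the root. Each
edge contributes a factor of at least $(1+r/d)^{-1/2}$. Passing to the leaf marginals
can only increase the sum, by Cauchy-Schwarz. The fidelity is thus at least
$(1+r/d)^{-(2s-2)}\ge1-(2s-2)r/d$.\eop

If $M$ has a positive stationary distribution $\pi$, then
$r(M)\le\max_i\pi_i/\min_i\pi_i$. So the coin size is independent of $N$ for all
models with a bounded frequency ratio. The dependence on $r$ cannot be removed: the
matrix sending every character to $0$ has $r=N$ and $\mathcal F_d\le d/N$, because
the row sums of $M^W$ are at most $d$. The next result shows that the order $1/d$ is
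also optimal.

\stat{Proposition A$\,'$} Let $\varepsilon_d$ be the supremum of $1-\mathcal F_d(M)$
over all group-based models on all finite groups. Then
\[
\frac1{4d}-\frac1{d^2}\le\varepsilon_d\le\frac1{4d}+\frac{47}{d^2},
\]
and the upper bound is achieved with invariant walks.

\stat{Proof} Put $f(x)=1+x/2-x^2/8+x^3/16$. With $y=\sqrt{1+x}$ one has
$f(x)-y=(y-1)^4(y^2+4y+5)/16$. Since $y^2+4y+5\le5(y+1)^4$,
\begin{equation}
f(x)-\tfrac5{16}x^4\le\sqrt{1+x}\le f(x)\qquad(x\ge-1).\label{taylor}
\end{equation}

\emph{Upper bound.} In (\ref{trial}) take
$u_{gj,j}=d^{-1/2}(\xi_g^1,\dots,\xi_g^d)$, with independent uniform phases $\xi_g^c$.
Then
\[
\Delta=\frac1d\sum_{c=1}^d\Delta_c,\qquad\Delta_c=T_c^\dagger T_c-\one,\qquad
T_c=\sum_g\sqrt{p_g}\,\xi_g^cS_g.
\]
The determinant of $T_c$ is a nonzero polynomial in the phases, so $\Gamma$ is almost
surely invertible. Hence $W=A\Gamma^{-1/2}$ is invariant, and $\Gamma^{1/2}$ has
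constant diagonal. By (\ref{polar}), $\beta_j(W)\ge\tr\Gamma^{1/2}$ for all $j$.

The $\Delta_c$ are independent and have mean zero. Also
$\E\tr\Delta_c^2=\sum_{g\ne g'}p_gp_{g'}\le1$, and $\tr\Delta_c^3\ge-1$ because
$\Delta_c\ge-\one$. A term in the expansion of $\tr(T_c^\dagger T_c)^4$ has nonzero
mean only if its four conjugated phases are a permutation of its four unconjugated
ones. It then contributes at most $p_{g_1}p_{g_2}p_{g_3}p_{g_4}$. Thus
$\E\tr(T_c^\dagger T_c)^4\le24$, and $(x-1)^4\le1+x^4$ for $x\ge0$ gives
$\E\tr\Delta_c^4\le25$.

In the expansion of a power of $\Delta$, any product in which some index $c$ occurs
only once has mean zero. For the fourth power at most $3d^2$ products remain, each with
mean trace at most $25$ in modulus, by H\"older's inequality. Therefore
\[
\E\tr\Delta^2\le\frac1d,\qquad\E\tr\Delta^3\ge-\frac1{d^2},\qquad
\E\tr\Delta^4\le\frac{75}{d^2}.
\]
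By (\ref{taylor}), some choice of phases has
$\tr\Gamma^{1/2}\ge1-1/(8d)-47/(2d^2)$. Now use $\beta^2\ge2\beta-1$.

\emph{Lower bound.} The claim is trivial for $d=1$, so let $d\ge2$ and $n=2d^2$. Free
groups are residually finite~\cite{LS}. Hence there is a finite group $G$ with elements
$g_1,\dots,g_n$ in which no nonempty reduced word of length at most six equals $1$. Let
$p$ be uniform on these elements. The bipartite graph joining row $i$ to column $j$ when
$M_{ij}>0$ then has no cycles of length four or six.

Take any walk $W$, and the operator $A$ of (\ref{conv}). Let $\Gamma^{(i)}$ be the Gram
matrix of the vectors $\sqrt{M_{ij}}\,u_{ij}$ in row $i$, and let $\Delta^{(i)}$ be its
off-diagonal part, so that $\Delta=\sum_i\Delta^{(i)}$. Two distinct columns share at
most one row. Three distinct columns which share rows pairwise must all share the same
row. It follows that
\[
\Tr\Delta^2=\sum_i\Tr(\Delta^{(i)})^2,\qquad\Tr\Delta^3=\sum_i\Tr(\Delta^{(i)})^3.
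\]
The matrix $\Gamma^{(i)}$ is supported on $n$ coordinates, on which its diagonal is
$1/n$, and it has rank at most $d$. Let $\mu_1,\dots,\mu_d\ge0$ be its $d$ largest
eigenvalues, which sum to $1$. Then
\[
\Tr(\Delta^{(i)})^2=\sum_l\mu_l^2-\frac1n,\qquad\Tr(\Delta^{(i)})^3\le\sum_l\mu_l^3.
\]
The function $2\mu^2-\mu^3$ exceeds its tangent at $1/d$ by $(\mu-1/d)^2(2-\mu-2/d)$,
which is nonnegative on $[0,1]$. So $\sum_l(2\mu_l^2-\mu_l^3)\ge2/d-1/d^2$. Combining
this with (\ref{conv}) and (\ref{taylor}) gives
\[
\min_j\beta_j(W)\le1-\frac1{16}\Big(\frac2d-\frac1{d^2}\Big)+\frac1{8n}
=1-\frac1{8d}+\frac1{8d^2}.
\]
Squaring yields $\mathcal F_d(M)\le1-1/(4d)+1/d^2$.\eop

\head{Quantum evaluation of likelihood} The same walks carry out Felsenstein's pruning
recursion~\cite{F81} in the Heisenberg picture, which extends the pruning of
Ref.~\onlinecite{EJ} from unistochastic to arbitrary edge matrices. Let daughter nodes
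$b,c$ carry diagonal likelihood observables $L^b,L^c$, and let their edges carry walks
$W_b,W_c$. Assign to the parent the observable
\[
L=\mathcal D\big(W_b^\dagger(\one\otimes L^b)W_b\big)\,
\mathcal D\big(W_c^\dagger(\one\otimes L^c)W_c\big).
\]
By (\ref{iso}) its $j$th entry is
$(\sum_iM^{W_b}_{ij}L^b_i)(\sum_kM^{W_c}_{kj}L^c_k)$, as the recursion requires. Start
at each leaf from the projector onto the observed character. Then
$\Tr(\rho^\pi L^{\rm root})$ is the entry (\ref{tensor}), namely the site likelihood.
The exact coin bounds above therefore apply to likelihood observables as well.

In conclusion, the worst-case coin for exact simulation has dimension $N$ for general
Markov models, $N-1$ for doubly stochastic models, and asymptotically $\sqrt N$ for
group-based models. In the last two classes, dimension of order $1/\varepsilon$ is
necessary and sufficient for infidelity $\varepsilon$ uniformly in $N$. These results
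concern coin size. No bound on gate counts or speed-up of likelihood evaluation is
claimed, and the constant $N_0$ obtained in Lemma 3 is very large. It remains open
whether every group-based model satisfies $\kappa(\kappa-1)\le N-1$, a bound which the
Singer models would attain, and whether the constant $1/4$ of Proposition A$'$ holds for
all doubly stochastic models.

\begin{thebibliography}{99}
\bibitem{books} C. Semple and M. Steel, \textit{Phylogenetics} (Oxford University Press,
2003); J. Felsenstein, \textit{Inferring Phylogenies} (Sinauer, 2004).
\bibitem{EJ} D. Ellinas and P. D. Jarvis, ``Quantum simulation of phylogenetic trees,''
arXiv:1105.1582 (2011). See also their ``Quantum channel simulation of phylogenetic
branching models,'' J. Phys. A \textbf{52}, 115601 (2019).
\bibitem{KCPZ} K. Korzekwa, S. Czach\'orski, Z. Pucha{\l}a and K. \.Zyczkowski,
``Coherifying quantum channels,'' New J. Phys. \textbf{20}, 043028 (2018).
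\bibitem{Barandes} J. A. Barandes, ``The Born representation theorem and the unistochastic
theorem,'' arXiv:2608.04354 (2026).
\bibitem{Gutkin} E. Gutkin, J. Geom. Phys. \textbf{74}, 28 (2013); arXiv:1301.2537,
Proposition 1, Theorem 1 and Conjecture 1.
\bibitem{LW} C. Lancien and A. Winter, ``Approximating quantum channels by completely
positive maps with small Kraus rank,'' arXiv:1711.00697 (2017).
\bibitem{KK} M. Kotowski and M. Kotowski, ``Randomized simulation of quantum channels using
small ancilla,'' arXiv:2606.08784 (2026).
\bibitem{NOS} I. Nechita, Z. Ouyang and A. Szczepanek, ``Generalized unistochastic
matrices,'' arXiv:2310.03436 (2023).
\bibitem{F81} J. Felsenstein, J. Mol. Evol. \textbf{17}, 368 (1981).
\bibitem{BP} A. I. Barvinok, Discrete Comput. Geom. \textbf{13}, 189 (1995); G. Pataki,
Math. Oper. Res. \textbf{23}, 339 (1998).
\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, Invent. Math. \textbf{115}, 463 (1994).
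\bibitem{Singer} J. Singer, Trans. Amer. Math. Soc. \textbf{43}, 377 (1938).
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, Proc. London Math. Soc. \textbf{83}, 532
(2001).
\bibitem{Kruskal} J. B. Kruskal, Linear Algebra Appl. \textbf{18}, 95 (1977). For the
phylogenetic application see J. T. Chang, Math. Biosci. \textbf{137}, 51 (1996).
\bibitem{HW} P. Hausladen and W. K. Wootters, J. Mod. Opt. \textbf{41}, 2385 (1994).
\bibitem{Lovasz} L. Lov\'asz, Studia Sci. Math. Hungar. \textbf{1}, 237 (1966).
\bibitem{LS} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial Group Theory} (Springer,
1977).
\end{thebibliography}
\end{document}
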